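# Direct transitions between the insulating phases of bosons in a one-dimensional optical superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard chain in a superlattice of period two, without a mean-field approximation. For strong but finite repulsion and any integer or half-integer density, we prove that the chain is insulating at every superlattice depth near a resonance, with at most one exception. At unit density there is therefore no superfluid phase between the Mott insulator and the superlattice induced insulator. At half-integer density an arbitrarily weak superlattice opens a gap.

## I. Introduction

Repulsive lattice bosons have a superfluid (SF) and a Mott insulator (MI) phase [1]. A superlattice potential $\lambda$ on alternate sites adds insulators with a modulated density. Dhar, Singh, Pai and Das [2] mapped these superlattice induced Mott insulators in the decoupling approximation. They named the occupation patterns $[1,0]$, $[2,0]$ and $[2,1]$ SLMI-I, SLMI-II and SLMI-III. At unit density and large repulsion $U$ they found the sequence MI, SF, SLMI-II as $\lambda$ passes through $U$. At half-integer density they found that $\lambda$ must exceed a threshold to open a gap. The mean-field boundaries are also known analytically [3].

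For the chain, quantum Monte Carlo [4] and DMRG [5] studies report an intermediate superfluid at moderate couplings. In Ref. [4] it follows the resonance up to a finite $U$, and the strong-coupling limit is described by particle-hole pairs. Simulations cannot distinguish a very narrow superfluid strip from a critical line. Field theory suggests a single critical point, as in related transitions between one-dimensional insulators [6,7].

Rigorous work covers Mott phases at small hopping [8] and hard-core bosons in a staggered potential [9]. The closest results concern weakly interacting fermions in a commensurate potential [10], where translation symmetry places the critical point at zero amplitude. No symmetry locates the MI to SLMI-II transition, and to our knowledge its nature has not been established.

In this paper we settle the question for the chain at small hopping: the superfluid window contains at most one point. Section II maps the bosons exactly onto weakly interacting fermions and constructs their critical renormalization-group orbit. Section III derives the phase diagram, and Section IV gives our conclusions.

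## II. Renormalization-group calculations for the optical superlattice

The Hamiltonian is

$$H=-t\sum_x(a_x^\dagger a_{x+1}+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)-\sum_x\mu_xn_x .\tag{1}$$

Here $\mu_x=\mu$ on even sites (sublattice 1) and $\mu_x=\mu-\lambda$ on odd sites (sublattice 2). We impose $n_x\le n_{\max}$, where $n_{\max}$ may be infinite. Let $\Omega$ be the ground-state energy per site in the thermodynamic limit. The density is $\rho=-\partial_\mu\Omega$.

Fix integers $0\le j_1,j_2<n_{\max}$ and put

$$\lambda_0=(j_1-j_2)U,\qquad \rho_0=(j_1+j_2+1)/2 .$$

At $t=0$ the pattern $[j_1,j_2+1]$ gives way to $[j_1+1,j_2]$ at the resonance $\lambda=\lambda_0$. The **gap** $\Delta(\lambda)$ is the length of the interval of $\mu$ on which $\rho=\rho_0$.

We use units in which $t\sqrt{(j_1+1)(j_2+1)}=1/2$, so that $U$ is large. Write $e_x=Uj_x-\mu_x=\nu\pm m$ on sublattices 1 and 2. Then $m=(\lambda_0-\lambda)/2$, and at fixed $\lambda$ the variable $\nu$ is a constant minus $\mu$. We allow complex values with $|\nu|\le1$ and $|m|\le U/2$. Constants $c,C$ may depend on $j_1,j_2$ and on auxiliary parameters already fixed, unless they are called absolute.

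### Fermionic form

Give each site a fermion $c$ and an integer label $q$, with $-j\le q<n_{\max}-j$. Set $n=j+c^\dagger c+q$, with fermion parity $(-1)^{n-j}$. The *physical* states are those with $q=0$, those with $q>0$ and $c$ occupied, and those with $q<0$ and $c$ empty. There is one for each $n$. Up to a term linear in $\mu$, the on-site energy is

$$e\,c^\dagger c+E(q),\qquad E(q)=\tfrac U2|q|(|q|+1)+eq,\qquad {\rm Re}\,E(q)\ge \tfrac U3q^2 .$$

Let $f$ be the odd operator with $f|n\rangle=\sqrt n\,|n-1\rangle$ on physical states and $f=0$ on the others. Put $\tilde f=(-1)^{n-j}f$. The Jordan-Wigner transformation turns $a_x^\dagger a_{x+1}$ into $\tilde f_x^\dagger f_{x+1}$.

An unphysical site is a static vacancy. Replacing it by the state $n=j$ lowers the energy, so the enlarged model has the same $\Omega$. Boundary conditions do not affect $\Omega$ either. We may thus work with

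$$H_c+\sum_xE_x(q_x)+\sum_bW_b,\qquad H_c=-\tfrac12\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.})+\sum_xe_xc_x^\dagger c_x .$$

The term $W_b$ on the bond $b=(x,x+1)$ changes each label by at most one. Its matrix elements are polynomials in the $c$'s of size at most $C(1+|q_x|+|q_{x+1}|)$. The diagonal element at $q_x=q_{x+1}=0$ vanishes. Separating this state from the rest and using the Cauchy-Schwarz inequality gives, for large $U$,

$$\pm\sqrt U\,W_b\le\tfrac14{\rm Re}(E_x+E_{x+1})+C .\tag{2}$$

Hence $\Omega$ differs from its value at $W=0$ by $O(U^{-1/2})$ for real $|\nu|\le1$. The free band of $H_c$ is filled to within $0.07$ of one half when $|\nu|\le1/5$. Concavity of $\Omega$ in $\mu$ then gives

$$|\rho-\rho_0|<1/4\qquad\text{for }|\nu|\le1/10 .\tag{3}$$

Put $c_x=i^x\varphi_x$ and collect the two sublattices in a spinor $\varphi=(\varphi_1,\varphi_2)$. We take $\varphi$ periodic on a ring of even length $L$, at inverse temperature $\beta=L$, and write $\Xi$ for the partition function. The inverse free propagator is

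$$M(k)=-ik_0+\sigma_x\sin k_1+\nu+m\sigma_z .$$

The Hamiltonian is invariant under $x\to-x$ combined with the sign $(-1)^{|q|(|q|+1)/2}$, which exchanges $f$ and $\tilde f$. It is also a symmetric matrix in the Fock basis. For the Grassmann fields these facts give the symmetries

$$\varphi(\tau,x)\to\sigma_z\varphi(\tau,-x),\qquad (\varphi,\bar\varphi)(\tau,x)\to i(\bar\varphi,\varphi)(-\tau,-x).\tag{4}$$

For real parameters there is also the antilinear symmetry $\varphi\to\sigma_z\varphi$. All the operations below preserve these symmetries.

### The tree bound

For a charge-conserving Grassmann functional $V$ with antisymmetric kernels $V_n$, define

$$\|V\|_A=\sum_{n\ge2}A^n\sup\int|V_n|\,w,\qquad w=(1+\ell)^2 .$$

One argument is held fixed in the integral, and $\ell$ is the length of the shortest tree connecting the arguments. Let $\mathbb E_g$ be the Gaussian integral with covariance $g$. Define $T_gV(\varphi)=-\log\mathbb E_ge^{-V(\varphi+\cdot)}$, with the constant term set aside.

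A covariance has *determinant bound* $\kappa$ if $|\det(\langle v_i,v_j'\rangle g(\xi_i,\xi'_j))|\le\kappa^{2n}$ for all $n\times n$ matrices of this form with unit vectors $v_i,v_j'$. Put $\alpha=\sup\int|g|\,w$. The standard fermionic tree expansion [11,12] bounds the term of order $p$ in $V$:

$$\|T_g^{(p)}V\|_A\le(C_\kappa\alpha)^{p-1}\|V\|_{A+3\kappa}^p .\tag{5}$$

The same bound holds for the constant per unit volume. It holds for any weight $(1+s\ell)^2$ with $s\ge0$, since these weights are submultiplicative along trees.

An integrable symbol has $\kappa^2\le C\int|\hat g|$ by Gram's inequality. Time-ordered free propagators have a determinant bound independent of the dispersion and of $\beta$ [12]. Determinant bounds add under sums of covariances.

### Removing the high levels and the high momenta

**Lemma 1.** *Fix $A$ and let $U$ be large. Tracing out the labels $q$ gives a free fermion integral with an interaction $e^{-V_1}$ and a constant factor. Both are analytic in $(\nu,m)$, and $\|V_1\|_A\le C_A/U$. On the torus the kernels equal the periodized infinite-volume kernels up to terms exponentially small in $L$.*

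*Proof.* We adapt the expansion for relatively bounded perturbations of Ref. [13]. By Wick's theorem, the Dyson series of $\Xi$ is the free partition function times the expectation of

$${\rm Tr}_q\,{\rm T}\exp\Big[-\int\Big(\sum E_x+\sum W_b(\varphi(\tau))\Big)d\tau\Big].$$

Cut time into unit slabs. In each slab, sort the terms by the set of bonds that occur. At integer times, sort them by the set of sites with $q\ne0$. Connected components form polymers, whose weights are even and multiply.

To bound a weight, replace each field by $A$ and each matrix element by its modulus. The resulting matrices still obey (2). If they are multiplied by $\sqrt U$, the evolution over a slab with $K$ active bonds therefore has norm at most $e^{CK}$. So each active bond contributes a factor $CU^{-1/2}$. An excited site that no active bond touches contributes $e^{-U/3}$ per slab. Half of $\sum E_x$ is left unused, which makes the trace converge for polymers that wind in time.

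A polymer that does not wind contains at least two factors $W_b$. Its weight is thus at most $(C/\sqrt U)^{\max(2,\,\text{size})}$. The Kotecký-Preiss theorem [14] now gives the logarithm, with norm $O(1/U)$ and exponential decay in the cluster size. ∎

Let $\chi(k)$ be a smooth, radial, nonincreasing cutoff, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. Take a small $\Lambda>0$ and small real parameters $a,b$, and set $v=\sqrt{1-b^2}/(1+a)$. Measure $k_0$ in units of $v\Lambda$ and $k_1$ in units of $\Lambda$. Rescale the fields by a multiple of $S=(1+b\sigma_z)^{1/2}$. Then $M$ becomes $D+Q$, where

$$D=-ik_0+k_1\sigma_x,$$

$$Q=\frac{(\nu+m\sigma_z)(1+b\sigma_z)}{v\Lambda}+ak_1\sigma_x-ibk_0\sigma_z+(1+a)\Big(\frac{\sin\Lambda k_1}\Lambda-k_1\Big)\sigma_x .$$

The parameters $a,b$ only change variables and do not alter the model.

Suppose $|\nu|,|m|\ll\Lambda$. The covariance

$$g_{\rm uv}=(D+Q)^{-1}-\chi(D+\chi Q)^{-1}$$

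is smooth and vanishes for $|k|\le1$. It differs from the massless time-ordered propagator by an integrable symbol, so (5) applies. Integrating it out leaves the covariance $\chi D^{-1}$ and the potential

$$V^{(0)}=\bar\varphi Q\varphi+T_{g_{\rm uv}}V_1 .\tag{6}$$

The second term and its derivatives in $(\nu,m)$ have norm at most $C_\Lambda/U$.

### One renormalization step

We use the multiscale scheme of Ref. [15], written as a map on a Banach space in the manner of Ref. [16].

The fields now have momenta $|k|\le2$, and we regard them as functions on $\mathbb R^2$. Convolve every leg of every kernel with a radial Schwartz function $J$ whose Fourier transform is 1 on this disc. This does not change the functional.

The kernels are invariant in time and periodic in space, with period at most $2\Lambda$. Four fields cannot supply a nonzero reciprocal lattice vector. We may therefore average the kernels of degree 2 and 4 over all translations.

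By (4), the quadratic kernel satisfies

$$\hat V_2(k_0,k_1)=\sigma_z\hat V_2(k_0,-k_1)\sigma_z=\hat V_2(k_0,k_1)^T .$$

Consequently

$$V=\bar\varphi\big(r'+r''\sigma_z+y_1k_1\sigma_x-iy_2k_0\sigma_z+zD\big)\varphi+u\,\bar\varphi_1\varphi_1\bar\varphi_2\varphi_2+I .$$

Here $\hat I_2(0)$, $\nabla\hat I_2(0)$ and $\hat I_4(0)$ vanish, and the local terms are smoothed with $J$. We identify $V$ with $X=(r,y,u,z,I)$, where $r=(r',r'')$, and use the norm

$$\|X\|=|r|+A^2(|y_1|+|y_2|+|z|)+A^4|u|+\|I\|_A,\qquad |r|=A^2\max(|r'|,|r''|).$$

Fix $\gamma\ge8$. The map $\mathcal R$ consists of three exact operations.

1. Move $z\bar\varphi D\varphi$ into the Gaussian measure and divide the fields by $\sqrt{1+z}$. The covariance becomes $\chi(\gamma k)D^{-1}+g_z$, with
$$\hat g_z=\Big[\frac{(1+z)\chi(k)}{1+z\chi(k)}-\chi(\gamma k)\Big]D^{-1}.$$
2. Apply $T_{g_z}$ and decompose the result as above.
3. Substitute $\varphi(\mathbf x)\to\gamma^{-1/2}\varphi(\mathbf x/\gamma)$ and smooth $I$ with $J$.

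The covariance is then $\chi D^{-1}$ again, and the spatial period has been divided by $\gamma$. None of the estimates below depends on that period.

**Lemma 2.** *Let $\gamma$ be a sufficiently large absolute constant. For every $\theta>0$ there are $A$ and $R>0$ such that $\mathcal R$ is analytic for $\|X\|<R$, with $\mathcal R(0)=0$ and*

$$\|\mathcal R'(X)-B\|\le\theta .$$

*The linear map $B$ multiplies $r$ by $\gamma$, preserves $y$ and $u$, annihilates $z$, and contracts $I$ by a factor of at least 8.*

*Proof.* Let $B$ be the removal of $z$ followed by operation 3. Scaling and smoothing multiply the norm of a kernel of degree $n$ by at most $C^n\gamma^{2-n/2}$. For $n\ge6$ this is below $1/8$ when $\gamma$ is large.

For $n=4$, the integral of $I_4$ vanishes. We may therefore subtract from the smoothing functions their values with all arguments moved to the fixed point. Taylor's formula bounds the weighted integral of the difference by $C\ell/\gamma$ for $\ell\le\gamma$. For $\ell>\gamma$ the direct bound is $C(\ell/\gamma)^2$. Both are at most $Cw/\gamma$.

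For $n=2$, two Taylor terms can be subtracted. This gives $Cw/\gamma^2$, against a scaling factor $\gamma$. So $I_2$ and $I_4$ are contracted by $C/\gamma$.

It remains to estimate $\mathcal R-B$. The decomposition and operation 3 map the norm $\|\cdot\|_{A/4}$ into $\|\cdot\|$ with a constant $C\gamma$. The covariance $g_z$ has an absolute determinant bound $\kappa$, and its $\alpha$ depends only on $\gamma$. The linear part of $\mathcal R-B$ consists of self-contractions. Its norm is at most

$$C\gamma\sum_n\big[(A/4+\kappa)^n-(A/4)^n\big]\sup\!\int|V_n|w\le \frac{C\gamma}{A}\|X\| .$$

By (5), the remaining part is analytic and $O(\|X\|^2)$. Choose $A$ large and then $R$ small. ∎

### The critical orbit

The marginal coupling $u$ is controlled by the following published result.

**Theorem (Benfatto and Mastropietro [15]).** *Start the above iteration from a purely local quartic potential with small real coupling $\tilde u$. Then $r_h=y_h=0$ at every step $h$, and $u_h/(1+z_h)^2=\tilde u+O(\tilde u^2)$ uniformly in $h$.*

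This is their reference model in infinite volume, written in the eigenbasis of $\sigma_x$. Their construction allows any $\gamma\ge2$ with our cutoff.

Call this orbit $\tilde X_h$. Lemma 2 bounds its $(z,I)$ part at step $h+1$ by one eighth of that at step $h$, plus $\theta\|\tilde X_h\|$. By induction, $\|\tilde X_h\|\le C|\tilde u|$ for all $h$.

**Lemma 3.** *Let $\varepsilon=\Lambda^2+C_\Lambda/U$ be small. There are real values $\nu_c,m_c=O(\varepsilon\Lambda)$ and $a,b=O(\varepsilon)$ for which the orbit $X_h^c$ of (6) satisfies $\|X_h^c\|\le C\varepsilon$ for all $h$.*

*Proof.* We seek an orbit that converges to a reference orbit. The difference $d_h=X_h-\tilde X_h$ obeys $d_{h+1}=Bd_h+F_h(d_h)$, where $F_h(0)=0$ and $F_h$ has Lipschitz constant $\theta$. Let $+$ denote the components $(r,y,u)$ and $-$ the components $(z,I)$. For given $d_0^-$, solve

$$d_h^+=-\sum_{i\ge h}B^{h-i-1}F_i^+(d_i),\qquad d_h^-=B^hd_0^-+\sum_{i<h}B^{h-1-i}F_i^-(d_i).$$

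In the norm $\sup_h2^h\|d_h\|$ the right sides are a contraction with constant at most $5\theta$. The solution gives a bounded orbit whenever

$$X_0^+=(0,0,\tilde u)+\Gamma(\tilde u,X_0^-),\qquad \|\Gamma\|\le C\theta\|X_0^-\| .\tag{7}$$

The function $\Gamma$ is continuous, because each $\tilde X_h$ is continuous in $\tilde u$ and the sums converge uniformly.

Put $p=(\nu/\Lambda,m/\Lambda,a,b)$. By (6), $X_0$ is continuous in $p$ and equals $p$, placed in the components $(r,y)$, plus $O(|p|^2+\varepsilon)$. Equation (7) is thus a fixed-point equation for $(p,\tilde u)\in\mathbb R^5$, given by a continuous map of a ball of radius $C\varepsilon$ into itself. Brouwer's theorem gives a solution. ∎

## III. Results

We now restore the units for the statement of the main result.

**Theorem.** *Fix $j_1,j_2$ and $\zeta>0$. There are $c,C>0$ such that, for $0<t/U<c$, the following holds with some $\lambda_c$ satisfying $|\lambda_c-\lambda_0|\le Ct^2/U$.*

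*(a) For finite or infinite $n_{\max}$, and for all $|\lambda-\lambda_0|\le U$,*

$$\Delta(\lambda)\ge c\,t\,\min\big(1,|\lambda-\lambda_c|/t\big)^{1+\zeta}.\tag{8}$$

*(b) For finite $n_{\max}$, $\Delta(\lambda)\to0$ as $\lambda\to\lambda_c$.*

The proof occupies the next four subsections. The auxiliary constants are chosen in this order: a small absolute $\eta$ together with $\gamma$; then $\theta\ll\eta$; then $A$ and $R$; then $\delta\ll R/\gamma$; and finally $\Lambda$ and $U$, so that $\varepsilon$ is as small as needed.

### Leaving the critical orbit

Keep $a,b$ as in Lemma 3 and vary $(\nu,m)$ in the square

$$|\nu-\nu_c|,\ |m-m_c|\le s=\delta\Lambda/(\gamma A^2).$$

From now on $r_h$ denotes the $r$ component of $X_h-X_h^c$. By (6),

$$r_0=(1+O(\varepsilon))(\nu-\nu_c,\,m-m_c)/\Lambda ,$$

and the other components of $X_0-X_0^c$ have total norm at most $\theta|r_0|$.

This cone condition propagates. If it holds at step $h$, Lemma 2 gives

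$$|r_{h+1}-\gamma r_h|\le2\theta|r_h| ,\tag{9}$$

and bounds the other components by $3\theta|r_h|\le\theta|r_{h+1}|$. The same argument applies to the difference of any two orbits that start in the square.

Call a point **good at step $h$** if

$$\delta/\gamma^2\le|r_h|\le\delta,\qquad A^2|r_h'|\le\eta|r_h| .$$

At such a point the orbit leaves the critical one in the direction of a mass term.

Every segment $m={\rm const}\ne m_c$ of the square contains a good point. To see this, let $O_\pm$ be the set of $\nu$ for which some step has

$$\delta/\gamma^2<|r_h|<\delta,\qquad \pm A^2r_h'>\eta|r_h| .$$

These sets are open, and each contains one end of the segment, where $h=0$ qualifies. By (9), every orbit spends between one and three steps in this window, and its direction changes there by $O(\theta)\ll\eta$. So $O_+$ and $O_-$ are disjoint and cannot cover the segment. Any remaining point is good.

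### The last integration

At a good point write the potential as $m_*\bar\varphi\sigma_z\varphi+V^\circ$, with $m_*=r_h''$. Move the first term into the measure. The covariance becomes

$$\hat g_*=\chi(D+m_*\chi\sigma_z)^{-1}=\chi\,\frac{ik_0+k_1\sigma_x+m_*\chi\sigma_z}{k^2+m_*^2\chi^2}.$$

It has an absolute determinant bound. Decompose it into shells $|k|\sim2^i|m_*|$. With the weight $(1+|m_*|\ell)^2$, each shell contributes $O(2^{-i}/|m_*|)$ to $\alpha$. Hence $\alpha\le C/|m_*|$.

The cone condition and Lemma 3 give $\|V^\circ\|_A\le C\eta A^2|m_*|$. For any absolute $A_0\le A$, it follows that

$$\|V^\circ\|_{A_0}\le (A_0/A)^2\|V^\circ\|_A\le C\eta|m_*| ,$$

with $C$ absolute. For small $\eta$, (5) therefore converges, and all the remaining fields are integrated at once.

The map $\mathcal R$ has Lipschitz constant $\gamma+\theta$. The same estimates thus hold for complex $\mu$ in a disc of radius

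$$c\,(\gamma+\theta)^{-h}\tag{10}$$

about the good value. They also hold for all sufficiently close values of $\lambda$.

Further from the resonance no iteration is needed. For real $m$ and $\nu=0$, the same shell decomposition shows that $M^{-1}$ has $\alpha\le C/|m|$, with the weight $(1+\min(|m|,1)\ell)^2$. Apply (5) directly to $V_1+\nu\bar\varphi\varphi$. By Lemma 1 it converges when

$$C_1/U\le|m|\le U/2,\qquad |\nu|\le c\min(|m|,1),\tag{11}$$

for a sufficiently large $C_1$.

### The density plateau

**Lemma 4.** *In each of the discs (10) and (11), reduced by a fixed factor, the density equals $\rho_0$ for real $\mu$.*

*Proof.* We first show that $\rho_L(\mu)=(\beta L)^{-1}\partial_\mu\log\Xi$ is analytic in the disc for large $L$, and that

$$\rho_L(\mu)=\rho_\infty(\mu)+O(L^{-2})\tag{12}$$

with $\rho_\infty$ analytic.

Perform the same finite sequence of integrations on the torus, using the infinite-volume numbers $z_h$. Each covariance is the periodization of its infinite-volume version, antiperiodic in time. We claim that each potential equals the periodized infinite-volume potential up to $O(L^{-2})$ in the unweighted norm.

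This holds initially by Lemma 1. An error of this size remains so under the next integration, because $T_g$ is Lipschitz by (5).

For an exactly periodized input, compare the two tree expansions. The tree lines unfold from the torus to the plane, so only the determinants differ. Terms whose points spread over more than a quarter of the torus contribute $O(L^{-2})$, because of the weight. In the other terms each matrix entry changes by less than any power of $1/L$. Expanding the determinant in these changes costs the square of its size, which a slightly larger field weight absorbs. This proves the claim, and the same estimate holds for the constant terms.

The Gaussian normalizations combine, mode by mode, into a smooth nonvanishing function that equals $\det M$ at large $k$. Indeed, the singular factors at $k=0$ cancel and leave the massive determinant of the last step. By Poisson summation, their contribution to $\rho_L$ converges faster than any power. The resulting formula for $\Xi$ holds for real $\mu$ and extends to the disc by analyticity. This proves (12).

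The particle number is an integer, so $\Xi(\mu+2\pi i/\beta)=\Xi(\mu)$. Since $\beta=L$, (12) gives

$$\rho_\infty(\mu+2\pi i/L)-\rho_\infty(\mu)=O(L^{-2}).$$

Therefore $\rho_\infty$ is constant.

The average of $L\rho_L$ over one imaginary period is the winding number of $\Xi$, which is an integer. So $L\rho_\infty$ lies within $O(1/L)$ of an integer for every large even $L$. Comparing $L$ with $L+2$ shows that $2\rho_\infty$ is an integer.

For real $\mu$ we have $-(\beta L)^{-1}\log\Xi\to\Omega$, so $\rho_\infty$ is the ground-state density. Now (3) forces $\rho_\infty=\rho_0$. ∎

Put $\lambda_c=\lambda_0-2m_c$. At a good point, (9) gives $(\gamma-2\theta)^h|\lambda-\lambda_c|\le C$. Lemma 4 and (10) then give (8) inside the square, provided

$$\frac{\log(\gamma+\theta)}{\log(\gamma-2\theta)}\le1+\zeta .$$

Outside the square we have $|m|\ge s/2\ge C_1/U$, and (11) gives (8).

If $|m_c|\le2C_1/U$, part (a) is proved. Otherwise replace $\lambda_c$ by $\lambda_0$. The bound (8) survives: (11) covers $|m|\ge C_1/U$, and for smaller $|m|$ we have $|m-m_c|\ge|m|$.

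### Closing of the gap

Let $n_{\max}$ be finite, and consider a point that is good at step $h$. Write its plateau as $[\mu_-,\mu_+]$.

Every covariance integrated before the last one vanishes near $k=0$. At small momenta the two-point function $G$ of $\varphi$ is therefore that of the last integral, conjugated by $S$ and multiplied by

$$C\gamma^h\prod_{i<h}(1+z_i)^{-1}.$$

The two-point function of the last integral is $\hat g_*-\hat g_*\hat T_2\hat g_*$, where $T_2$ is the quadratic kernel of $T_{g_*}V^\circ$. By (5), $|\hat T_2|\le C\eta|m_*|$, while $\hat g_*(0)=\sigma_z/m_*$. Thus, in a neighborhood of $k=0$ and for all large $L$,

$${\rm Re}\,G_{11}\ \text{and}\ {\rm Re}\,G_{22}\ \text{have opposite signs and moduli at least }c(\gamma/2)^h .\tag{13}$$

Let $\omega$ be a limit point of the Gibbs states. It has density $\rho_0$, so it minimizes the mean energy for every $\mu'\in[\mu_-,\mu_+]$. Hence

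$$\omega(O^\dagger[H_{\mu'},O])\ge0$$

for every local $O$ of definite charge. Otherwise a dissipative evolution with the translates of $O$ as jump operators would lower the mean energy. In $\omega$, adding a particle therefore costs at least $\mu_+-\mu$, and removing one costs at least $\mu-\mu_-$.

Take a normalized wave packet of $\varphi$ on one sublattice, with small spatial momenta, and fix a small $k_0\ne0$. The corresponding average of ${\rm Re}\,G$ is

$$\int\frac{E}{E^2+k_0^2}\,d\sigma(E),$$

where $\sigma$ is the spectral measure of the anticommutator, a probability measure. These measures converge weakly to that of $\omega$, because the interaction is bounded and of finite range. The limiting average thus lies between $-1/(\mu-\mu_-)$ and $1/(\mu_+-\mu)$. Comparison with (13) gives

$$\Delta(\lambda)\le C(2/\gamma)^h .\tag{14}$$

Good points exist for every $h\ge1$. Consider the part of the square where $|r_h|<\delta/2$, which by (9) avoids the boundary of the square. There the map $(\nu,m)\mapsto r_h$ is continuous and proper, and it is injective by the cone condition. By invariance of domain it is onto $\{|r|<\delta/2\}$. The preimage of $(0,\delta/4A^2)$ is good, and it tends to $(\nu_c,m_c)$ as $h\to\infty$. By (14), $\Delta$ is not bounded below near $\lambda_c$.

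Suppose now that $\Delta(\lambda_i)$ stayed bounded below along some sequence $\lambda_i\to\lambda_c$ with $\lambda_i\neq\lambda_c$. By (14), the good points on these lines would have bounded $h$. They would accumulate at a good point with $\lambda=\lambda_c$. Lemma 4 would then bound $\Delta$ below in a whole neighborhood of $\lambda_c$, which is a contradiction.

Thus $\Delta\to0$ as $\lambda\to\lambda_c$. In view of (11), this forces $|m_c|\le C_1/U$, so no replacement of $\lambda_c$ was made above. The theorem is proved. ∎

### The phases at each density

For $\rho=1$, take $(j_1,j_2)=(1,0)$. The chain is gapped throughout $0\le\lambda\le2U$, except possibly at one point $\lambda_c=U+O(t^2/U)$. The MI lies below this point and the SLMI-II above it, with no superfluid phase between them.

For $\rho=1/2$ and $\rho=3/2$, take $j_1=j_2=0$ and $j_1=j_2=1$. Translation by one site gives $\Delta(\lambda)=\Delta(-\lambda)$. Since there is at most one exceptional point, $\Delta(\lambda)>0$ for all $0<|\lambda|\le U$. The SLMI-I and SLMI-III phases therefore have no threshold.

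Table I compares these statements with the decoupling approximation. In that approximation the windows keep a width of order $t$ as $U\to\infty$.

**Table I.** Range of $\lambda\ge0$ without a gap. The mean-field values are in the units of Ref. [2].

| $\rho$ | Insulators | Mean field, $U=15$ [2] | Chain at small $t/U$ |
|---|---|---|---|
| $1/2$ | SLMI-I | $\lambda<2.2$ | at most $\lambda=0$ |
| $1$ | MI, SLMI-II | $11.7<\lambda<18.1$ | at most one point, $U+O(t^2/U)$ |
| $3/2$ | SLMI-III | $\lambda<4.8$ | at most $\lambda=0$ |
| $3/2$ | SLMI-III, $[3,0]$ | not reported | at most one point, $2U+O(t^2/U)$ |

At any integer or half-integer density the resonances are $2U$ apart. The intervals $|\lambda-\lambda_0|\le U$ therefore cover the whole sequence of transitions at that density.

## IV. Conclusions

We have determined the commensurate phases of the period-two Bose-Hubbard chain at small but nonzero $t/U$. Each superfluid window of mean-field theory is replaced by at most one point, and the gap has a power-law lower bound on both sides of it. This holds with unbounded occupation numbers. With any finite occupation cutoff, such as the value $n_{\max}=10$ used in Ref. [2], we have also shown that the gap tends to zero at that point, so the transition is direct and the gap closes continuously.

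The argument is specific to one dimension, and it gives no numerical value for the required $t/U$. It is therefore compatible with the superfluid reported at moderate couplings [4,5], but it shows that this region cannot continue to strong coupling. Locating the point where the region narrows to a line remains open.
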